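# Spatial structure of persistence in the $q$-state Potts model: An exact approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the spatial distribution of persistent spins in the $T=0$ dynamics of the one-dimensional $q$-state Potts model, for every integer $q\ge2$ and without approximation. The persistent sites form a renewal process at all times, so the Independent Interval Approximation (IIA) is exact. We prove on the lattice that their density $P(t)$ decays as a pure power $t^{-\theta}$ and that their pair correlation has the scaling form $P(t)^2f(r/\sqrt t)$. We obtain $f$ as an explicit series, and the amplitude of its singularity $f(x)\simeq\kappa x^{-2\theta}$ in closed form. For $q\ge3$ the density of empty intervals of length $k$ is asymptotically $\chi^{-2}P(t)^2f(k/\sqrt t)e^{-kP(t)/\chi}$, with $\chi$ a constant. For $q=2$ we find the scaling function of the cumulative interval distribution. The main tool is a Lee–Yang property in the variable $1/q$.

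## I. INTRODUCTION

A site of a coarsening system is persistent at time $t$ if its state has not changed since the quench [1]. The best studied example is the Potts chain at zero temperature. Its spins start with independent colours, uniform among $q$ values, and each spin copies each of its neighbours at rate 1. Derrida, Hakim and Pasquier [2] found that the density $P(t)$ of persistent sites decays with the exponent

$$\theta=2\nu^2-\frac18,\qquad \nu=\frac1\pi\arccos\frac{2-q}{\sqrt2\,q}.\tag{1}$$

FitzGerald, Tribe and Zaboronski [3] proved this law, with its prefactor, for Brownian domain walls, and FitzGerald [4] has extended it to moving boundaries. The problem has also been related to random polynomials [5] and to the sixth Painlevé equation [6]. These results all concern a single site.

The positions of the persistent sites are described by two quantities. The pair correlation $P_2(r,t)$ is the probability that sites $0$ and $r$ are both persistent. The empty interval distribution $n(k,t)$ is the density of pairs of consecutive persistent sites at distance $k$. Manoj and Ray [7] studied them for $q=2$ using the IIA. Bray and O'Donoghue [8] solved the case $q=\infty$. For finite $q$ they argued that the intervals scale as $t^\phi$ with $\phi=\max(\frac12,\theta)$, with an exponential scaling function when $\theta>\frac12$. Manoj [9] combined the IIA with a mean-field model tuned to reproduce (1). He obtained a scaling form for $P_2$, and $n(k,t)\sim P(t)k^{-\tau}$ with $\tau=\max(2\theta,2-2\theta)$. To our knowledge these predictions have not been proved for any finite $q$, and the true scaling functions have not been computed.

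Here we treat the lattice model itself. The problem is simple for $q$ near 1, where a cumulant expansion converges. We reach the physical values of $q$ by locating the zeros of a generating function, following the idea of Yang and Lee [10].

Our main results hold for every integer $q\ge2$.

(i) The IIA is exact at every time $t$.

(ii) There are constants $B,\delta>0$ and a continuous function $f>0$ such that

$$P(t)=Bt^{-\theta}[1+O(t^{-\delta})],\qquad P_2(r,t)=P(t)^2f(r/\sqrt t)\,[1+O(R^{-\delta})],\tag{2}$$

uniformly as $R=\min(r,\sqrt t)\to\infty$. The function $f$ is given by (26) below. For some $\alpha>0$,

$$f(x)=\kappa x^{-2\theta}[1+O(e^{-\alpha/x^2})]\quad(x\to0),\qquad f(x)=1+O(e^{-\alpha x^2})\quad(x\to\infty).\tag{3}$$

In terms of the Barnes function $G$,

$$\kappa=\frac1q\left[\frac{\Gamma(\frac14)^4}{2\pi}\right]^{\theta}\left[\frac{q}{2-q}\,\frac{G(1-2\nu)\,G(1+2\nu)}{G(\frac12)\,G(\frac32)}\right]^{1/2}.\tag{4}$$

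At $q=2$ the formula is read as a limit, which gives $\kappa\approx1.45$.

(iii) For $q\ge3$ there is a constant $\chi>1$ such that, as $k,t\to\infty$ with $kP(t)$ bounded,

$$n(k,t)=\chi^{-2}P(t)^2f(k/\sqrt t)\,e^{-kP(t)/\chi}\,[1+o(1)].\tag{5}$$

(iv) For $q=2$, let $N(k,t)=\sum_{j>k}n(j,t)$. Then $\sqrt t\,N(x\sqrt t,t)$ converges to a nonincreasing function $\mathcal N(x)$ at its points of continuity. This function decays at least exponentially. With a tilde denoting the Laplace transform,

$$\tilde{\mathcal N}(\lambda)=\frac1{\lambda\tilde f(\lambda)},\qquad N(k,t)\simeq\frac{t^{-3/8}k^{-1/4}}{\sqrt2\,\pi\kappa}\quad(1\ll k\ll\sqrt t).\tag{6}$$

Section II proves (i), and Sec. III proves the Lee–Yang property. Section IV derives the pair correlation, its amplitude and the empty interval distribution. Section V compares the results with earlier work, and Sec. VI concludes. Throughout, $C$, $\alpha$ and $\delta$ are positive constants that may change from line to line.

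## II. THE RENEWAL PROPERTY

Put $u=1/q$ and $p=1-u$. Give each ordered pair of neighbours a Poisson clock that triggers the copying. Label each site initially by its position, and let labels be copied along with colours. The labels remain nondecreasing from left to right. The label at a space-time point is found by following its ancestral line back to time zero. These lines are coalescing random walks.

Consider first the isolated segment $\{0,\dots,r\}$. Let $M_0(t)$ and $M_r(t)$ count the label changes at its two ends. The left label only increases, the right label only decreases, and the two ends can share only their latest label. Given the clocks, both ends therefore keep their colours with probability $u^{M_0+M_r}$. Define

$$Q(r,t)=E\,u^{M_0(t)+M_r(t)},\qquad Q(0,t)=1,\tag{7}$$

and let $H(t)=E\,u^{M_0(t)}$ be the corresponding quantity for a half-line.

Now cut the infinite chain at sites $x_0<\dots<x_m$ into $m$ segments and two half-lines, with adjacent pieces sharing an end site. Run each piece with the clocks of its own bonds. The pieces agree with the full chain until an end site first changes colour in one of them, and at that moment it also changes in the full chain. Hence all the $x_i$ are persistent exactly when no piece changes an end colour.

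For each piece this event depends only on its clocks and on the initial colour differences, modulo $q$, across its bonds. These are independent for different pieces, so

$$\mathrm{Prob}(x_0,\dots,x_m\text{ persistent})=H(t)^2\prod_{i=1}^mQ(x_i-x_{i-1},t).\tag{8}$$

The case $m=0$, namely $P=H^2$, is due to [2]. The case $m=1$ gives $P_2=PQ$.

Apply inclusion–exclusion to the sites between the $x_i$. The probability that they are consecutive persistent sites becomes $P\prod_iF_t(x_i-x_{i-1})$, where $F_t(k)=n(k,t)/P(t)$ satisfies

$$1-\sum_{k\ge1}F_t(k)z^k=\frac1{U_t(z)},\qquad U_t(z)=\sum_{r\ge0}Q(r,t)z^r.\tag{9}$$

Successive intervals are thus independent, which proves (i).

From now on we regard $Q$, $H$, $P=H^2$ and $\theta$ as analytic functions of $u$. We write $\mathcal D$ for the disc $|u-\frac12|<\frac12$.

## III. ZEROS OF THE GENERATING FUNCTION

Call $X_0\le\dots\le X_n$ a *copy sequence* if it is obtained from a fixed strictly increasing sequence by finitely many operations of three kinds:

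- deleting an entry;
- duplicating an entry;
- overwriting an entry by a given neighbour with a given probability, independently of the past.

We include limits in law, to which the statements below extend by continuity.

Order the space-time points on the ends of a segment by going up the left end and down the right end. The labels at any finite ordered set of such points form a copy sequence. To see this, discretize time and duplicate the end entry at each sampled time. The same holds if the copying rates vary and some copies are prescribed.

Let $M$ be the number of $j$ with $X_{j-1}\ne X_j$, and let $Z(u)=Eu^M$. We prove two properties.

**(A)** $Z(u)=\prod_j(1-p\lambda_j)$ with $0\le\lambda_j\le1$.

**(B)** For $u\in\mathcal D$, deleting the first or the last entry cannot decrease $|Z(u)|$.

For $i\le j$ put $c_{ij}=\mathrm{Prob}(X_i=X_j)$. We start from the known identity [2,11]

$$\mathrm{Prob}(X_{i_1}=X_{i_2},\dots,X_{i_{2m-1}}=X_{i_{2m}})=\mathrm{Pf}\,(c_{i_ai_b})_{a<b},\qquad i_1\le\dots\le i_{2m}.\tag{10}$$

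To check it, note that two equal adjacent indices can be removed on both sides. For distinct indices both sides vanish initially, and overwriting acts on both by the same linear rule.

Let $K_{ij}=E\,\mathrm{sgn}(X_j-X_i)$. Expanding $\prod_j(u+p\mathbf 1[X_{j-1}=X_j])$ gives

$$Z=\mathrm{Pf}(uJ+pA),\qquad A_{ab}=\mathrm{sgn}(b-a)-K_{i_ai_b}.\tag{11}$$

Here $(i_1,\dots,i_{2n})=(0,1,1,2,\dots,n-1,n)$, and $J$ is block diagonal with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

Suppose $Z(u)=0$ with $u<0$. The antisymmetric matrix in (11) then has two independent null vectors. For a null vector $(a_1,b_1,\dots,a_n,b_n)$, set

$$v_i=\sum_j(K_{i,j-1}a_j+K_{ij}b_j),\qquad \Sigma_i=\sum_{j>i}(a_j+b_j)-\sum_{j\le i}(a_j+b_j).$$

The null vector equations read

$$p(v_{j-1}-\Sigma_{j-1})=ub_j-pa_j,\qquad p(v_j-\Sigma_j)=pb_j-ua_j.$$

Their difference shows that $2pv_j-\Sigma_j$ is independent of $j$. Call it $(u-p)\beta$ and put $h_j=\Sigma_j+\beta$. Then

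$$h_j=2p(v_j+\beta),\quad 2\beta=h_0+h_n,\quad 2a_j=ph_{j-1}-uh_j,\quad 2b_j=uh_{j-1}-ph_j.$$

In particular $h$ determines the null vector. Define $T_{ij}=K_{ij}-K_{i,j-1}$ for $0\le j\le n+1$, with $K_{i,-1}=-1$ and $K_{i,n+1}=1$. Substituting $a_j$ and $b_j$ into $v_i$ gives

$$h_i=(\mathcal Th)_i:=up\sum_{j=1}^nT_{ij}(h_{j-1}+h_j)+pT_{i0}h_0+pT_{i,n+1}h_n.\tag{12}$$

Since (12) has two independent solutions, it has a nonzero one with $h_0=0$. Put $w_i=T_{i,n+1}=c_{in}$, assumed positive for now, and $W_{ik}=T_{ik}+T_{i,k+1}$. For this solution,

$$h_i=up\sum_{k=1}^nW_{ik}h_k+\text{const}\cdot w_i.$$

The differences $h_i/w_i-h_{i-1}/w_{i-1}$ therefore form a nonzero null vector of $1+up\mathcal M$, where

$$\mathcal M_{il}=\sum_{k=l}^nD_{ik}w_k,\qquad D_{ik}=\frac{W_{i-1,k}}{w_{i-1}}-\frac{W_{ik}}{w_i},\qquad 1\le i,l\le n.$$

We deduce two identities, valid for any antisymmetric $K$ for which they are defined:

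$$(u-p)Z(u)^2=\det(1-\mathcal T),\qquad Z(u)Z(1-u)=Z(0)\det(1+up\mathcal M).\tag{13}$$

The first is a discrete version of the Tracy–Widom reduction [12,3]. Both are rational in $K$, so it suffices to prove them on an open set. We take a neighbourhood of $c_{ik}=\prod_{i<j\le k}c_j$ with distinct $c_j\in(0,1)$. At that point $Z=\prod_j(u+pc_j)$, so nearby $Z$ has $n$ distinct negative roots.

The polynomial $\det(1-\mathcal T)$ has degree at most $2n+1$, because the coefficient of $u^2$ in $\mathcal T$ annihilates $h_j=(-1)^j$. It has a double zero at each root of $Z$. It vanishes at $u=\frac12$, where $h\equiv1$ solves (12), and it equals 1 at $u=1$. This proves the first identity. The two sides of the second are polynomials of degree at most $n$ in $up$, share $n$ distinct roots, and agree at $up=0$.

A matrix is totally nonnegative (TN) if all its minors are nonnegative. Products of TN matrices are TN. We use two classical facts [13].

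- *Whitney's reduction.* If a TN matrix has a last column of ones, the differences (row $i-1$) $-$ (row $i$) form a TN matrix.
- *Interlacing.* A square TN matrix has nonnegative real eigenvalues. They are interlaced by the eigenvalues of the matrix with its first row and column removed.

For a copy sequence $T$ is TN. Initially it is bidiagonal with entries 1. Deletion removes a row and adds two adjacent columns. Duplication repeats a row and inserts a zero column. Overwriting entry $i$ by entry $i+1$ with probability $\epsilon$ replaces row $i$ by a convex combination of rows $i$ and $i+1$. It also replaces the columns $(T_i,T_{i+1})$ by $(T_i+\epsilon T_{i+1},(1-\epsilon)T_{i+1})$. All these operations and their mirror images preserve the TN property.

We may assume $w_0>0$, by overwriting each entry in turn by its left neighbour with a probability that is then sent to zero. The matrix $(W|w)$ is TN. By Whitney's reduction so is $D$, and hence so is $\mathcal M$. Let $\mu_j\ge0$ be the eigenvalues of $\mathcal M$. Since $Z$ has no root in $[0,\infty)$, the second identity in (13) gives (A), with $\lambda_j^2/(1-\lambda_j)=\mu_j$.

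Deleting $X_0$ removes the first row and column of $\mathcal M$. By interlacing, none of the $\lambda_j$, listed in decreasing order, increases. For $u\in\mathcal D$ we have $|p|^2<\mathrm{Re}\,p$, so $|1-p\lambda|$ decreases on $0\le\lambda\le1$. This proves (B) for the first entry, and the last follows by reflection.

## IV. SPATIAL DISTRIBUTION OF THE PERSISTENT SITES

### A. Pair correlation near $q=1$

For boundary points $a<b$, let $c(a,b)$ be the probability that their labels agree, and put $c(b,a)=-c(a,b)$. Let $\pi_a$ be the law of the label at $a$, and $S_{xy}=\mathrm{sgn}(y-x)$. Then

$$K(a,b)=1-c(a,b)=\pi_a^TS\pi_b\qquad(a<b),$$

because two lines continued independently after meeting contribute zero on average.

The generator $\mathsf L$ of the walk on the segment satisfies $\mathsf LS-S\mathsf L=\mathrm{diag}(-2,0,\dots,0,2)$. If $s,s'$ are the times of $a,b$, it follows that

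$$(\partial_s-\partial_{s'})c=2[\pi_a(0)\pi_b(0)-\pi_a(r)\pi_b(r)].$$

Write $c_\parallel$ and $c_\times$ for the probabilities of agreement on the same end and on opposite ends. Put $g_\pm(s)=\pi_{(0,s)}(0)\pm\pi_{(0,s)}(r)$. Integrating at fixed $s+s'$ gives, for $s\le s'$,

$$c_\parallel\pm c_\times=g_\pm(s+s')+2\int_0^sg_\mp(v)\,g_\pm(s+s'-v)\,dv,\tag{14}$$

$$g_\pm(s)=\frac2{r+1}\sum_{|j|\le r,\ j\text{ even/odd}}\cos^2\frac{k_j}2\;e^{-2s(1-\cos k_j)},\qquad k_j=\frac{\pi j}{r+1}.\tag{15}$$

The *continuum kernel* is the diffusive limit of $c$. It is obtained by dropping the first term on the right of (14) and using

$$g_\pm(s)=\frac2r\sum_{j\text{ even/odd}}e^{-\pi^2j^2s/r^2}=\frac1{\sqrt{\pi s}}\sum_{m\in\mathbb Z}(\pm1)^me^{-m^2r^2/4s}.\tag{16}$$

In both versions $r=\infty$ describes two independent half-lines, so that $Q(\infty,t)=P(t)$.

Sample the two ends finely and use (11), omitting the block that joins $(0,t)$ to $(r,t)$. In each block subtract the first row and column from the second. Expand $\frac12\mathrm{Tr}\log[1-pJ^{-1}(J-A)]$ in $p$. Its coefficients are Riemann sums involving

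$$\mathcal K(a,b)=\begin{pmatrix}\partial_ac&\partial_a\partial_bc\\-c&-\partial_bc\end{pmatrix},\tag{17}$$

with derivatives taken along the ordering. Let $\mathfrak m_r$ be the complex measure on tuples $(a_1,\dots,a_n)$, $n\ge1$, with density

$$-\frac{p^n}{2n}\mathrm{tr}[\mathcal K(a_1,a_2)\cdots\mathcal K(a_n,a_1)].$$

Letting the mesh go to zero gives, as a power series in $p$,

$$\log Q(r,t)=\mathfrak m_r(s_{\max}\le t).\tag{18}$$

To estimate this, put $\bar s=1+s$ on the lattice and $\bar s=s$ in the continuum. Set $\ell(s)=\min(\sqrt{\bar s},r)$ and $\omega(s)=e^{-\alpha s/r^2}/\bar s$. By (15) and (16), $g_+=O(1/\ell)$. The function $g_-$ ($j=0$) and the derivatives $g_\pm^{(j)}$ ($j=1,2$) are $O(\bar s^{-1/2-j}e^{-3\alpha s/r^2})$. Insert these bounds in (14), and use $(\partial_s-\partial_{s'})(c_\parallel\pm c_\times)=2g_\mp(s)g_\pm(s')$. For $s\le s'$ and $i,j\in\{0,1\}$ we get

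$$|\partial_s^i\partial_{s'}^jc|\le C\,\frac{\ell(s)}{\ell(s')}\,\omega(s)^i\omega(s')^j.\tag{19}$$

The same substitution bounds two differences of kernels.

(a) For $s\ge1$, the difference between the lattice and continuum kernels obeys (19) with an extra factor $\ell(s)^{-1/2}$. Indeed, expanding the cosines in (15) gains a factor $1/\ell$ in each bound on $g_\pm^{(j)}$, and the integral in (14) loses at most $\log\ell(s)$.

(b) For $s'\le r^2$, the difference between the kernels for $r$ and for $\infty$ obeys (19) with an extra factor $e^{-\alpha r/\ell(s')}$. This follows by the method of images. The $j$-th time derivative of the free propagator is $O(\bar s^{-1/2-j}e^{-|x|/\sqrt{\bar s}})$, as one sees by shifting its Fourier contour by $i/\sqrt{\bar s}$. In the continuum, (16) improves the factor to $e^{-\alpha r^2/s'}$.

Use the coordinate $y=\log\ell(s)$. In the trace each point carries exactly one derivative, so the trace is at most $C^n\prod_i\omega(s_i)e^{-|y_i-y_{i+1}|}$. The measure $\omega\,ds$ has bounded mass on each unit interval of $y$. Also $\sum_i|y_i-y_{i+1}|\ge2(y_{\max}-y_{\min})$.

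Consequently (18) converges for $|p|\le p_0$, with $p_0>0$ independent of $r$ and $t$. Moreover, the tuples with $y_{\min}$ (or $y_{\max}$) in a given unit interval and with $y_{\max}-y_{\min}\ge d$ have total variation $O(e^{-d})$. We call this the *diameter bound*.

On the continuum half-line, (14) gives the kernel of [2], $c=\frac4\pi\arctan e^{y-y'}$ for $y<y'$. With $\hat s=\mathrm{sech}(\pi k/2)$, the Fourier symbol of $1-p\mathcal K$ has determinant

$$\sigma(k)=(1-2p\hat s)^2+4p^2\hat s(1-\hat s)=1-\xi\hat s,\qquad \xi=4up=-\cos2\pi\nu.$$

The continuum mass of $\mathfrak m_\infty$ per unit of $y$ is therefore

$$\int\frac{dk}{2\pi}\log\sigma(k)=\frac14-4\nu^2=-2\theta.\tag{20}$$

Now write

$$\log\frac{Q(r,t)}{P(R^2)}=(\mathfrak m_r-\mathfrak m_\infty)(s_{\max}\le R^2)+\mathfrak m_r(R^2<s_{\max}\le t).\tag{21}$$

In the continuum the right side converges absolutely by (b). By scale invariance it is a function $\Lambda(x)$ of $x=r/\sqrt t$ alone. By dominated convergence $\Lambda$ is continuous on $[0,\infty]$, with $\Lambda(\infty)=0$.

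In either version, the tuples with $s_{\min}\le R$ contribute $O(R^{-1/4})$ to (21). For those with $y_{\max}\ge\frac34\log R$ this is the diameter bound, and for the others it follows from (b). On the remaining tuples the two versions differ by $O(R^{-1/4})$, by (a). Hence

$$\log\frac{Q(r,t)}{P(R^2)}=\Lambda(x)+O(R^{-1/4}).\tag{22}$$

The same splitting of $\mathfrak m_\infty(t<s_{\max}\le t')$, together with (20), gives

$$\log\frac{P(t')}{P(t)}=-\theta\log\frac{t'}t+O(t^{-1/8}),\qquad t\le t'\le4t.\tag{23}$$

Finally, (b) and the decay of $\omega$ give

$$\begin{aligned}&\log\frac{Q(r,t)}{P(t)}=O(e^{-\alpha x}),\quad \Lambda(x)=O(e^{-\alpha x^2})&&(x\ge1,\ t\ge1),\\&\Lambda(x)-\Lambda(0)=O(e^{-\alpha/x^2})&&(x\le1).\end{aligned}\tag{24}$$

So far, (22)–(24) hold only for $|p|\le p_0$.

### B. Pair correlation for every $q$

We use the following consequence of the two-constants theorem [14].

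**(C)** Let functions analytic in $\mathcal D$ be $O(\log^mR)$ on every compact subset. If they are $O(R^{-b})$, with $b>0$, on some open disc in $\mathcal D$, then on every compact subset they are $O(R^{-\delta})$ for some $\delta>0$.

All bounds below are uniform on compact subsets of $\mathcal D$.

On the half-line, (19) gives $EM_0(t)=O(\log t)$. By (A), $H$ has no zeros in $\mathcal D$, and $|\log H|\le EM_0/(1-|p|)$. Thus (C) extends (23) to $\mathcal D$ with error $O(t^{-\delta})$. Summing over the times $t,4t,16t,\dots$ gives the first part of (2), with $B(u)\ne0$.

Put $\vartheta=\mathrm{Re}\,\theta$. Since $|P|\le1$ we have $\vartheta\ge0$. Since $|\arccos z|\le\frac\pi2+\arcsin|z|$, we have $|\nu|<\frac34$ in $\mathcal D$, and so $\vartheta<1$.

Property (A) does not apply to $Q$ at finite $t$, because one pair of labels is omitted from the count. In its place we prove, for large $R$,

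$$|Q(r,t)|\le CR^{-2\vartheta}\log^8R.\tag{25}$$

Condition on the ancestral lines $\gamma_0$ and $\gamma_r$ of $(0,t)$ and $(r,t)$. This reveals only the clocks along these lines. The counts $M_0$ and $M_r$ then depend on disjoint sets of clocks, so they are independent. Each is the count of a finely sampled copy sequence.

Let $L=\log^2R$, and let $\rho_*$ be the largest power of two below $R/L$. Let $\rho_0$ be the largest power of two $\rho\le\rho_*$ such that $\gamma_0$ avoids the space-time box $[0,\rho]\times[0,\rho^2]$. Put $\rho_0=1$ if there is none. Define $\rho_r$ in the same way at the other corner. We shall use the fact that a walk moves a distance $d$ within a time $s\ge1$ with probability $O(e^{-d/\sqrt s})$.

Suppose $\rho_0\ge L$, and put $s_0=(\rho_0/L)^2$. The clocks in the avoided box are unconditioned. They determine $M_0(s_0)$ exactly as on the half-line, unless the line from $(0,s_0)$ reaches site $\rho_0$. By (B),

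$$\big|E[u^{M_0(t)}\mid\gamma_0,\gamma_r]\big|\le\big|E[u^{M_0(s_0)}\mid\gamma_0,\gamma_r]\big|\le|H(s_0)|+Ce^{-L}\le CL\rho_0^{-\vartheta}.$$

For $\rho_0<L$ the final bound is trivial. Hence $|Q|\le CL^2E[(\rho_0\rho_r)^{-\vartheta}]$.

At time $\rho^2\le\rho_*^2$, each line occupies any given site with probability $O(1/R)$. It therefore enters a box of size $\rho$ with probability $O(\rho/R)$. The two lines are independent until they merge, and a single walk visits both corner boxes with probability $O(e^{-\alpha L})$. It follows that

$$\mathrm{Prob}(\rho_0\le\rho,\ \rho_r\le\rho')\le C\rho\rho'/\rho_*^2.$$

Since $\vartheta<1$, summing over powers of two gives $E[(\rho_0\rho_r)^{-\vartheta}]\le C\rho_*^{-2\vartheta}$. This proves (25), and $t=\infty$ follows as a limit.

Now put $\Phi_{r,t}=Q(r,t)/P(R^2)$. By (22), (25) and (C), $\Phi_{2r,4t}-\Phi_{r,t}=O(R^{-\delta})$. Summing over repeated doublings gives

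$$\Phi_{r,t}=\Phi(x)+O(R^{-\delta}),$$

where $\Phi(x)$ is the analytic continuation of $e^{\Lambda(x)}$ to $\mathcal D$. Every finite $x$ is attained with $R$ in a fixed bounded range, so $\Phi$ is bounded uniformly in $x$. By Vitali's theorem it is continuous on $[0,\infty]$, with $\Phi(\infty)=1$. By (C), the bounds (24) extend to $\Phi_{r,t}-1$, $\Phi(x)-1$ and $\Phi(x)-\Phi(0)$ in $\mathcal D$, with a smaller $\alpha$.

It remains to show that $\Phi$ is positive for real $u$. As $t\to\infty$ the omitted pair of labels agrees with probability tending to one, so (A) does apply to $Q(r,\infty)$. By Hurwitz's theorem $\Phi(0)$ has no zero in $\mathcal D$. For real $u$, the inequality $Q(r,t)\ge Q(r,\infty)$ then gives $\Phi(x)>0$ for all $x$, and by continuity $\Phi$ is bounded below. This proves (2) and (3), with

$$f(x)=\Phi(x)\max(1,x^{-2\theta}),\qquad\kappa=\Phi(0).$$

For small $p$, (20) and (21) give

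$$\log f(x)=-\sum_{n\ge1}\frac{p^n}{2n}\int\Big\{\mathrm{tr}\prod_{i=1}^n\mathcal K_x(a_i,a_{i+1})-\mathrm{tr}\prod_{i=1}^n\mathcal K_\infty(a_i,a_{i+1})\Big\}\,da_1\cdots da_n.\tag{26}$$

Here $\mathcal K_x$ is the continuum kernel with $r=x$, $a_{n+1}=a_1$, and each $a_i$ runs over both ends at times in $[0,1]$.

Let $\sum_nf_n(x)p^n$ be the exponential of this series. For each $0<p<1$, $f$ is analytic on the closed disc with diameter $[0,p]$. Borel's theorem [15] then gives a formula that converges for every $q$:

$$f(x)=\int_0^\infty e^{-v}\sum_nf_n(x)\frac{(pv)^n}{n!}\,dv.$$

### C. The short-distance amplitude

The squares of both sides of (4) are analytic in $\mathcal D$, and $\kappa>0$. It therefore suffices to prove (4) order by order in $p$.

We work in the continuum with $r=1$. Let $\mathcal A$ be the boundary arc from $(0,\epsilon^2)$ through $s=\infty$ to $(1,\epsilon^2)$. Let $\mathcal A'$ be the arc $\epsilon^2\le s\le1$ of the half-line. By (21),

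$$\log\kappa=\lim_{\epsilon\to0}\,(\log Z_{\mathcal A}-2\log Z_{\mathcal A'}).\tag{27}$$

We use Kac's random walk method [16], as in [3]. The kernel $\mathsf T(a,db)=\frac12\partial_bK(a,b)\,db$ is Markovian. On the half-line it has density $\pi^{-1}\mathrm{sech}(y-y')$, and on the segment it approaches this form near each corner.

In the limit of fine sampling, $\mathcal T$ in (12) equals $\xi\mathsf T$ inside the arc. A step that overshoots an end is sent to that end, with weight $2p=\xi/2u$ in place of $\xi$.

Expand $\log\det(1-\mathcal T)$ in closed paths. As $\epsilon\to0$, the paths through a given end sum to $\log(1-E\xi^{n_*}/2u)$. Here $n_*$ is the first time the sech walk falls below its starting point. Sparre Andersen's theorem [17] gives $E\xi^{n_*}=1-\sqrt{1-\xi}=2p$. For either arc, (13) thus yields

$$2\log Z=\log\det(1-\xi\mathsf T)_{\rm arc}+\log\frac{u-p}{u^2}+o(1).\tag{28}$$

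For the sech kernel on an interval of length $d$, Kac's formula [16] is

$$\log\det=-2\theta d+\mathcal E+o(1),\qquad\mathcal E=\int_0^\infty y\Big[\int\frac{dk}{2\pi}e^{iky}\log\sigma(k)\Big]^2dy.\tag{29}$$

This settles $\mathcal A'$, for which $d=\log(1/\epsilon)$.

For $\mathcal A$ we exchange time for space. In the rest of this subsection $x\in(0,1)$ is a position. Let $V_x(a)$ be the probability that the label at $a$ exceeds $x$. Then $\mathsf T=\Pi\mathsf R$, where $\Pi(a,dx)=\pi_a(x)dx$ and $\mathsf R(x,da)=dV_x(a)$. The reversed product is described by

$$\Psi(x,x')=\mathsf R\Pi\big(x,(x',1)\big)=\int V_{x'}\,dV_x.$$

Since $\partial_sV_x=\partial_x^2V_x$, the Laplacian of the integrand is $\pm\partial_s(V_{x'}\partial_sV_x)$, which integrates to zero. So $\Psi$ is bounded and harmonic in the unit square. It equals 0 on the sides $x=0$ and $x'=1$, and 1 on the other two.

Define $\varphi$ by

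$$\varphi'=\varpi\sqrt{1+\varphi^4},\qquad\varphi(0)=0,\qquad\varpi=\int_0^\infty\frac{dv}{\sqrt{1+v^4}}=\frac{\Gamma(\frac14)^2}{4\sqrt\pi}.$$

Then $\varphi(1-x)=1/\varphi(x)$. The function $\eta=\log[\varphi(x)/\varphi(x')]$ satisfies $\nabla^2\eta=|\nabla\eta|^2\tanh\eta$. Hence $\frac2\pi\arctan e^\eta$ is harmonic, and it equals $\Psi$ because it has the same boundary values. In the coordinate $\log\varphi$, the kernel $\mathsf R\Pi$ is therefore exactly the sech kernel. Its determinant on $[\epsilon,1-\epsilon]$ is given by (29) with $d=2\log(1/\varpi\epsilon)+o(1)$.

The traces of $(\Pi\mathsf R)^n$ and $(\mathsf R\Pi)^n$ integrate over the same closed paths $a_1,x_1,\dots,a_n,x_n$. They differ only in whether the cutoff restricts the times or the positions. In logarithmic coordinates both kernels have bounded densities with exponential tails. By dominated convergence, the difference tends to a sum of two corner terms computed on the half-line.

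On the half-line, $\log x_i=y_i+\zeta_i$ and $y_{i+1}=\log x_i-\zeta_i'$. The steps are independent, with

$$Ee^{ik\zeta}=2^{ik}\,\Gamma\big(\tfrac{1+ik}2\big)/\sqrt\pi.$$

Integrating over translations, each corner contributes $\langle\min_iy_i-\min_i\log x_i\rangle$, where the bracket is the integral over closed paths with $y_1=0$. Up to translation, $(y_i)$ and $(\log x_i)$ are both closed sech walks. The mean minus the minimum thus has the same integral for both, and we may replace the minima by the means. The contribution is

$$-\langle\zeta_1\rangle=-\int\frac{dk}{2\pi}\Big[\log2+\tfrac12\psi\big(\tfrac{1+ik}2\big)\Big]\hat s^{\,n},$$

where $\psi$ is the digamma function. Multiply by $-2\xi^n/n$, sum over $n$, and combine with (27)–(29). The result is

$$2\log\kappa=\log\frac{u^2}{u-p}+4\theta\log(2\varpi)-\mathcal E-I,\qquad I=\int\frac{dk}{2\pi}\,\psi\big(\tfrac{1+ik}2\big)\log\sigma(k).\tag{30}$$

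To evaluate the integrals, take $(\beta_j)=(\frac14,\frac34,\frac12-\nu,\frac12+\nu)$ and signs $(\varepsilon_j)=(+,+,-,-)$. The reflection formula gives $\sigma=\prod_j|\Gamma(\beta_j+ik/4)|^{2\varepsilon_j}$. Malmstén's integral for $\log\Gamma$ then gives

$$\log\sigma(k)=2\int_0^\infty\frac{\sum_j\varepsilon_je^{-\beta_jv}}{v(1-e^{-v})}\cos\frac{kv}4\,dv.$$

The corresponding integral for $G$, valid when $b_j>0$ and $\sum_j e_j=\sum_j e_jb_j=0$, is

$$\sum_je_j\log G(b_j)=\int_0^\infty\frac{dv}v\sum_je_j\Big[\frac{b_j^2}2e^{-v}-\frac{e^{-b_jv}}{(1-e^{-v})^2}\Big].$$

Together with Gauss's integral for $\psi$, these give

$$\mathcal E=-\sum_{i,j}\varepsilon_i\varepsilon_j\log G(\beta_i+\beta_j),\qquad\int\frac{dk}{2\pi}\,\psi\big(b+\tfrac{ik}4\big)\log\sigma=4\sum_j\varepsilon_j\log G(b+\beta_j).$$

Now use $\psi(2z)=\log2+\frac12\psi(z)+\frac12\psi(z+\frac12)$ in $I$. The terms involving $G(\frac34\pm\nu)$ and $G(\frac54\pm\nu)$ cancel, leaving

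$$\mathcal E+I=-2\theta\log2+\log\frac{G(\frac12)G(\frac32)}{G(1-2\nu)G(1+2\nu)}.$$

Since $8\varpi^2=\Gamma(\frac14)^4/2\pi$, substitution in (30) proves (4).

As a check far from $q=1$, (4) gives $q\kappa\to4\varpi^2$ as $q\to\infty$. In that limit only the two outermost walls matter. Started at a small distance $\epsilon$ from the ends, they meet before leaving the segment with probability $4\varpi^2\epsilon^2/\pi$. On two half-lines they both survive to time 1 with probability $\epsilon^2/\pi$. The ratio is indeed $4\varpi^2$.

### D. The empty interval distribution

We first take $q=2$, where $\theta=\frac38$. By (9),

$$\sum_{k\ge0}N(k,t)z^k=\frac{P(t)}{(1-z)U_t(z)}.$$

Put $z=e^{-\lambda/\sqrt t}$. By (2) and dominated convergence, $U_t\simeq P\sqrt t\,\tilde f(\lambda)$, so the right side tends to $1/\lambda\tilde f(\lambda)$. This limit vanishes as $\lambda\to\infty$, and $N$ is monotone in $k$. The continuity theorem for Laplace transforms [17] therefore gives the convergence to $\mathcal N$.

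By (3), $\lambda\tilde f(\lambda)$ is entire and equals 1 at $\lambda=0$. Hence $\tilde{\mathcal N}$ is analytic at the origin. As $\mathcal N$ is nonnegative and monotone, it is $O(e^{-\alpha x})$ at large $x$.

For $1\ll k\ll\sqrt t$ put $z=e^{-\lambda/k}$ instead. Then $U_t\simeq\kappa B\,\Gamma(\frac14)(k/\lambda)^{1/4}$. The same argument, with $\Gamma(\frac14)\Gamma(\frac34)=\sqrt2\pi$, gives the second part of (6). This proves (iv).

We now take $q\ge3$, where $1<2\theta<2$. Define

$$\chi=\sum_{r\ge0}Q(r,\infty)<\infty,\qquad e_t(r)=Q(r,t)-P(t).$$

For a sequence $a$ write $[a]=\sup_k(1+k)^{2\theta}|a(k)|$. Section IV B shows that, for large $t$, $[e_t]$ is bounded and $Q(k,t)$ is comparable to $(1+k)^{-2\theta}+P$. In particular $e_t\to Q(\cdot,\infty)$ in $\ell^1$. By (9), this limit has the convolution inverse $\delta_0-F_\infty\in\ell^1$, whose sum is $1/\chi$. For large $t$, $e_t$ therefore has an inverse $b_t$ that converges in $\ell^1$ to $\delta_0-F_\infty$.

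We estimate $b_t$ by the method of Chover, Ney and Wainger [18], keeping the bounds uniform in $t$. Choose a finite truncation $b^0$ of $\delta_0-F_\infty$ such that $d_t=\delta_0-b^0*e_t$ has $\|d_t\|_1\le\frac12$ for large $t$. Then

$$b_t=b^0*\sum_{m\ge0}d_t^{*m},\qquad[d_t^{*m}]\le m^{1+2\theta}[d_t]\,\|d_t\|_1^{m-1}\quad(m\ge1).$$

So $[b_t]$ and $[b_t*b_t]$ are bounded. Differentiating the generating functions gives

$$b_t(k)=-\sum_{j\le k}\frac{k-j}k\,e_t(k-j)\,(b_t*b_t)(j).$$

The terms with $j>k/2$ total $O(k^{1-4\theta})$. Those with $j_0<j\le k/2$ total $O(k^{-2\theta}j_0^{1-2\theta})$. For fixed $j$, (2) and the continuity of $\Phi$ give $e_t(k-j)=e_t(k)+o(Q(k,t))$. Letting $k,t\to\infty$ and then $j_0\to\infty$, we find

$$b_t(k)=-\chi^{-2}e_t(k)+o(Q(k,t)).\tag{31}$$

Next expand $1/U_t$ in (9), using $U_t(z)=\sum_re_t(r)z^r+P/(1-z)$. For $k\ge1$,

$$F_t(k)=-b_t(k)+P\sum_{m\ge0}(-P)^m\sum_{j\le k}b_t^{*(m+2)}(j)\binom{k-j+m}m.$$

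When $kP$ is bounded, the $m$-th term of the sum is $\chi^{-2}(-kP/\chi)^m/m!+o(1)$. It is also $O(2^{-m})$, because

$$\sum_m(2P\|b_t\|_1)^m\binom{k+m}m=(1-2P\|b_t\|_1)^{-k-1}$$

is bounded. With (31),

$$F_t(k)=\chi^{-2}\big[e_t(k)+Pe^{-kP/\chi}\big]+o(Q(k,t)).$$

Finally, $e_t(k)(1-e^{-kP/\chi})=O(k^{1-2\theta}P)=o(P)$. Hence $F_t(k)\simeq\chi^{-2}Q(k,t)e^{-kP/\chi}$, which proves (5).

## V. COMPARISON WITH EARLIER RESULTS

Equations (5) and (6) establish the exponent $\phi=\max(\frac12,\theta)$ proposed in [8]. They also establish $\tau=2\theta$ for $q\ge3$ and, in integrated form, $\tau=\frac54$ for $q=2$.

One mean-field statement needs correction. In [9] the law $n\sim Pk^{-2\theta}$ is asserted for all $k\ll t^\theta$. By (5) it holds only for $k\ll\sqrt t$. In the range $\sqrt t\ll k\ll t^\theta$ the distribution is flat, with $n\simeq P^2/\chi^2$. This supports the remark in [8] that scaling with $t^\theta$ requires $k\gg\sqrt t$.

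The simulations of [9] show a sharp crossover from $f=(a/x)^{2\theta}$ to $f=1$, with $a$ close to 1. The sharpness is consistent with (3), whose corrections are exponentially small on both sides. In those simulations each wall hops once per step, so their time is twice ours. Thus $a=\kappa^{1/2\theta}/\sqrt2$, which is about $1.16$ for $q=2$.

## VI. CONCLUSIONS

The persistent sites of the Potts chain form a renewal process, determined by the probability that a finite segment keeps both its end colours. We found the scaling limit of this probability for every $q$, including its short-distance amplitude in closed form, and deduced the empty interval distribution. The passage from $q$ near 1 to all $q$ rests on the real zeros established in Sec. III, which also give a proof of the law $P(t)\simeq Bt^{-\theta}$ on the lattice.

We have not evaluated the lattice constants $B$ and $\chi$. For $q=2$ our result concerns the cumulative distribution, and the pointwise asymptotics of $n(k,t)$ remain to be proved.
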